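\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[intlimits]{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
           {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\gr}{\mathrm{graph}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{{\bf Limits of generalized Dirac structures and Hamiltonian spaces for Manin pairs}}
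\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
Iglesias Ponte and Xu characterized the Hamiltonian spaces of a quasi-Lie bialgebroid by requiring a certain Lagrangian bundle $F$ to be a generalized Dirac structure. We prove that it suffices for $F$ to be a limit of generalized Dirac structures in $C^0\cap H^s$, provided that its corank is at most three or $s\geq 1/2$. This range is optimal for every Manin pair. In arbitrary corank we describe the uniform limits, up to trivial factors, for exact Manin pairs and, on an open dense set, for quasi-Poisson spaces of compact semisimple Lie algebras.
\end{abstract}

\section{Introduction}

Manin pairs give a common language for moment map theories. Alekseev and Kosmann-Schwarzbach \cite{AK} introduced this point of view for Lie algebras, and Bursztyn, Crainic and \v Severa \cite{BCS} recognized quasi-Poisson structures as Dirac structures. Iglesias Ponte and Xu \cite{IX} then treated an arbitrary quasi-Lie bialgebroid $A\to S$. To a map $J:X\to S$, a candidate action and a bivector field on $X$ they attach a Lagrangian bundle $F$ over the graph of $J$. Their main theorem says that $X$ is a Hamiltonian $A$-space if and only if $F$ is a generalized Dirac structure. This correspondence was expressed through morphisms of Manin pairs in \cite{BIS}, and developed further in \cite{LBM,MT}. In all these works, both sides of it are differential equations for the given data.

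\medskip
Several differential conditions of symplectic geometry are known to survive uniform limits. Besides the Eliashberg--Gromov theorem, there is the rigidity of the Poisson bracket \cite{CV,EP,Bu} and that of Poisson diffeomorphisms \cite{Jo} (see also \cite{CG}). In these results the geometric structure is fixed, and functions or maps vary. The situation changes when the structure itself varies, because its equations contain products of the unknowns with their derivatives.

\medskip
Our aim is to find how far the hypothesis on $F$ in the theorem of \cite{IX} can be weakened in this direction. The answer depends on the corank, which is the codimension of the distribution spanned by the action and the bivector field. If the corank is at most three, $X$ is Hamiltonian as soon as $F$ is a \emph{uniform limit} of generalized Dirac structures. No bound on derivatives is needed, the Courant algebroid is arbitrary, and the moment maps may vary. In any corank the same holds if the convergence also takes place in the Sobolev space $H^{1/2}$ (Theorem \ref{main}). Neither bound can be improved: for every Manin pair and every corank $c\geq4$, there are Hamiltonian spaces which converge uniformly, and in $H^s$ for all $s<1/2$, to smooth data which are not Hamiltonian (Theorem \ref{sharp}).

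\medskip
One may then ask what a uniform limit retains when the corank is large. Here the answer depends on the Manin pair. For exact Manin pairs, locally and up to a trivial factor, only the equations involving the differential of $J$ survive (Theorem \ref{exact}). Other Manin pairs carry an additional obstruction, coming from the topology of the loop space of $S^3$. For quasi-Poisson spaces of a compact semisimple Lie algebra it is the only one on an open dense set, where the limits turn out to be the data admitting a group-valued moment map (Theorem \ref{compact}).

\medskip
Section 2 recalls the theorem of \cite{IX} and defines the limits we use. In Section 3 we prove the strengthened theorem, by reducing it to a statement about a single leaf of a bivector field. In Section 4 we construct the counterexamples from an overtwisted contact structure on the three-torus. Section 5 treats arbitrary corank and ends with the questions that we leave open.

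\section{Preliminaries}

All manifolds, maps and bundles are smooth, including those which appear as limits.

\subsection{Generalized Dirac structures}

Let $E\to M$ be a Courant algebroid with pairing $\la\cdot,\cdot\ra$, anchor $\rho$ and Dorfman bracket $\circ$. We write $\TT M=TM\oplus T^*M$, with pairing $\la(u,\alpha),(v,\beta)\ra=\alpha(v)+\beta(u)$. With this normalization,
\begin{equation}\label{leibniz}
\begin{array}{l}
e_1\circ(fe_2)=f\,e_1\circ e_2+(\rho(e_1)f)e_2,\\[3pt]
(fe_1)\circ e_2=f\,e_1\circ e_2-(\rho(e_2)f)e_1+\la e_1,e_2\ra\rho^*df .
\end{array}
\end{equation}
We call a Lagrangian subbundle $F\subset E|_Q$ over a submanifold $Q$ \textbf{tangent} if $\rho(F)\subset TQ$. In this case the formula
\[
\Upsilon_F(e_1,e_2,e_3)=\la e_1\circ e_2,e_3\ra|_Q,\qquad e_i\in\Gamma(E),\ e_i|_Q\in\Gamma(F),
\]
defines a section of $\wedge^3F^*$, the \textbf{Courant tensor}. A \textbf{generalized Dirac structure} is a tangent Lagrangian subbundle with $\Upsilon_F=0$.

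For a bivector field $\pi$ we put $\{f,g\}=\pi(df,dg)$ and $X_f=\pi^\sharp df=\{f,\cdot\}$. The Courant tensor of its graph is, up to sign, the Jacobiator $\Jac(f,g,h)=\{f,\{g,h\}\}+\mbox{c.p.}$ A two-form $B$ acts on $\TT M$ by $e^B(u,\alpha)=(u,\alpha+i_uB)$, and preserves the bracket if it is closed. If $L\subset\TT\rr^m$ is Lagrangian and $\rho(L_0)$ has even dimension, there is a constant $B$ for which $e^BL$ is the graph of a bivector field near $0$: choose $B$ so that the form induced on $\rho(L_0)$ becomes nondegenerate.

\subsection{Almost Hamiltonian spaces}

Fix a quasi-Lie bialgebroid $(A,\delta,\Omega)$ over $S$, with double $\mathfrak D=A\oplus A^*$. Every Manin pair $(\mathfrak D,A)$, with $A$ Lagrangian, arises in this way.

\begin{defn}
An \textbf{almost Hamiltonian space} is a manifold $X$ with a map $J:X\to S$, a bundle map $\Phi:T^*X\to A^*$ over $J$ and a bivector field $\Pi$. The dual of $\Phi$ is written $a\mapsto\hat a$. The space is a \textbf{Hamiltonian $A$-space} if $a\mapsto\hat a$ preserves brackets and
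\begin{gather}
J_*\hat a=\rho(a),\qquad [\Pi,J^*f]=\widehat{\delta f},\label{H1}\\
[\Pi,\hat a]=\widehat{\delta a},\label{H2}\\
\tfrac12[\Pi,\Pi]=\hat\Omega,\label{H3}
\end{gather}
for all $a\in\Gamma(A)$ and $f\in C^\infty(S)$.
\end{defn}

An almost Hamiltonian space determines a Lagrangian subbundle of $\mathfrak D\times\TT X$ over $\gr J$, namely
\begin{equation}\label{F}
F=\{((a,-\Phi(\alpha)),(\hat a-\Pi^\sharp\alpha,\alpha))\,|\,a\in A_{J(x)},\ \alpha\in T_x^*X\}.
\end{equation}

\begin{them}[\cite{IX}, Section 4.2]\label{IXthm}
The bundle $F$ is tangent if and only if (\ref{H1}) holds. It is a generalized Dirac structure if and only if $X$ is a Hamiltonian $A$-space.
\end{them}

The \textbf{corank} at $x$ of a Lagrangian subbundle over a graph is the codimension of its projection to $T_xX$. For (\ref{F}), this projection is $\hat A_x+\mathrm{im}\,\Pi_x^\sharp$.

\subsection{Limits}

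A Lagrangian subbundle over the graph of a map $X\to S$ can be regarded as a map from $X$ to the bundle of Lagrangian subspaces of $\mathfrak D\times\TT X$. Convergence refers to these maps, read in local charts.

\begin{defn}
Let $0\leq s<1$. We say that $F$ is an \textbf{$s$-limit} if each point of $X$ has a neighborhood on which there are generalized Dirac structures $F_n$, over the graphs of maps $J_n$, converging to $F$ uniformly and in $H^s$. We say that $F$ is a \textbf{stable limit} if for each $x\in X$ there is $k$ such that $F\times T^*\rr^k$ is a $0$-limit near $(x,0)\in X\times\rr^k$.
\end{defn}

The charts do not matter, since $C^0\cap H^s$ is an algebra on which smooth functions act continuously by composition. For $s=0$ only uniform convergence is required. The $F_n$ need not be of the form (\ref{F}). The factor $T^*\rr^k$ represents $\rr^k$ with zero action and zero bivector field.

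Two standard facts will be used often. First, if vector fields $V_n$ converge locally uniformly to a smooth vector field $V$, their flows converge locally uniformly to that of $V$. Indeed, Gronwall's inequality only needs a Lipschitz constant for $V$. Second, the orbits of a family of vector fields are initial submanifolds, whose tangent spaces are spanned by the push-forwards of the fields under compositions of their flows \cite{Su}.

A local frame of $A$ trivializes $\mathfrak D$ with constant pairing. In such a trivialization we extend $F_n$ and $F$ to Lagrangian subbundles $\tilde F_n$ and $\tilde F$ over an open subset of $S\times X$, constant in the direction of $S$. Then $\tilde F_n\to\tilde F$ uniformly.

\begin{lem}\label{tangent}
Every $0$-limit is tangent.
\end{lem}
\begin{pf}
A section $e$ of $\tilde F$ is a locally uniform limit of sections $e_n$ of $\tilde F_n$. The flow of $\rho(e_n)$ preserves $\gr J_n$, so the flow of $\rho(e)$ preserves $\gr J$.
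\end{pf}

\section{Limits which are Hamiltonian}

We begin with bivector fields which satisfy the Jacobi identity along one orbit only. This is the generality needed to pass to arbitrary Courant algebroids.

\subsection{Leaves of bivector fields}

By a \textbf{leaf} of a bivector field $\pi$ we mean an orbit $W$ of the vector fields $\pi^\sharp\alpha$ along which $\Jac$ vanishes. Then $\pi$ restricts to a Poisson structure on $W$ with a single orbit, so $W$ is symplectic.

Throughout this subsection, $\pi_n\to\pi$ uniformly near $0\in\rr^m$, and the orbit $W_n$ of $\pi_n$ through $0$ is a leaf. We first note that Weinstein's splitting \cite{We} can be made uniform in $n$.

\begin{lem}\label{split}
Suppose that $\rr^m=\rr^{2r}\times\rr^c$ and that $\pi(0)$ is the standard bivector $\pi_{\rm st}$ of $\rr^{2r}$. There are a cube $B\subset\rr^{2r}$ and a ball $\Sigma\subset\rr^c$ and, for large $n$, open embeddings $\Psi_n,\Psi:B\times\Sigma\to\rr^m$ fixing $0$ and bivector fields $\tau_n$ on $\Sigma$, such that:
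\begin{itemize}
\item[{\it i)}] $d\Psi(0)=\mathrm{id}$ and $\Psi_n\to\Psi$ uniformly;
\item[{\it ii)}] the orbit $N_n$ of $\tau_n$ through $0$ is a leaf of dimension $\dim W_n-2r$, and $\Psi_n^*\pi_n=\pi_{\rm st}+\tau_n$ along $B\times N_n$.
\end{itemize}
\end{lem}
\begin{pf}
Write the coordinates as $(x,y,w)$, where $(x,y)$ is the first Darboux pair. Put $U=X_x/\{x,y\}$ and $V=-X_y$. Near $0$ we have $Ux=0$, $Uy=1$, $Vy=0$ and $Vx\geq1/2$. Define
\[
\Psi(q,p,w)=\phi_V^q\,\phi_U^p(0,0,w),
\]
and define $\Psi_n$ in the same way from $\pi_n$. The four relations hold on a fixed neighborhood for large $n$, and the fields are uniformly bounded. Hence these maps are open embeddings of a fixed box, and $\Psi_n\to\Psi$.

On $\{x=y=0\}$ consider the Dirac bracket
\[
\{f,g\}+\big(\{f,x\}\{y,g\}-\{f,y\}\{x,g\}\big)/\{x,y\},
\]
and the analogous bracket $\tau_n$ for $\pi_n$. These converge uniformly. The component $N_n$ of $W_n\cap\{x=y=0\}$ through $0$ is a symplectic submanifold of $W_n$ with Poisson bivector $\tau_n$, so it is a leaf of $\tau_n$. On $W_n$, the field $U_n$ spans the characteristics of $\{x=0\}$, while $V_n$ is Hamiltonian with Hamiltonian $-y$, and $y\circ\Psi_n=p$. Therefore $\Psi_n^*\pi_n=\partial_q\wedge\partial_p+\tau_n$ along the product of the square with $N_n$. Now repeat the construction with $\tau_n$, for $r$ steps in all.
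\end{pf}

By a degree argument, the images of the $\Psi_n$ eventually contain any compact subset of the image of $\Psi$, and $\Psi_n^{-1}\to\Psi^{-1}$ uniformly there. By {\it ii)}, a Hamiltonian trajectory of $\Psi_n^*\pi_n$ starting in $B\times N_n$ stays in it as long as it stays in $B\times\Sigma$.

We have no control on the geometry of $N_n$. For surfaces, the following alternative replaces it.

\begin{lem}\label{surface}
Let $N$ be a two-dimensional leaf through $0$ of a bivector field on the ball $\{|w|<5R\}\subset\rr^c$. Then one of the following holds:
\begin{itemize}
\item[{\it a)}] $N\subset\{|w|<3R\}$ and $N$ has finite area;
\item[{\it b)}] there are a symplectic covering $p:\rr^2\to N'$ of an open subset of $N$ and a closed disc $\Delta\subset\rr^2$ of area one, such that $|w|\leq3R$ on $p(\Delta)$, and every path in $N$ of Euclidean diameter less than $R$ which starts in $p(\Delta)$ stays in $N'$.
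\end{itemize}
\end{lem}
\begin{pf}
A simply connected symplectic surface of infinite area is symplectomorphic to $\rr^2$ \cite{GS}, and a connected open subset of infinite area contains a disc of area one. So if $N\subset\{|w|<3R\}$, either {\it a)} holds or we can take $N'=N$.

Otherwise let $N^0=N\cap\{0<|w|<3R\}$ and $N^1=N\cap\{R<|w|<2R\}$. It suffices to find a component $N'$ of $N^0$ such that the preimage of $N^1$ in its universal cover has a component of infinite area. We may thus assume that all components of $N^1$ have finite area.

The Hamiltonian flow of $|w|$ is complete on $N^1$, because it preserves the spheres of $\rr^c$. By Poincar\'e's theorem, almost every point is recurrent. A recurrent regular point lies on a closed orbit, since $|w|$ is a first integral. Using countably many flow boxes and Sard's theorem, we see that almost every level of $|w|$ in $N^1$ is regular and consists of circles.

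Take a path in $N$ from $0$ to $\{|w|=3R\}$ with interior in $N^0$, and such a level transverse to it. The path crosses the level an odd number of times, so it has nonzero intersection number with one of the circles. Its interior is proper in $N^0$, so this circle has infinite order in the fundamental group of its component $N'$ of $N^0$. An annular neighborhood of the circle lifts to a strip of infinite area.
\end{pf}

The second half of the next proof follows the displacement arguments of \cite{EP,Bu}. Passing to a cover to find large balls is an idea of \cite{LP}.

\begin{prop}\label{leafwise}
If $\dim W_n\leq\mathrm{rank}\,\pi(0)+2$ for all $n$, the Jacobiator of $\pi$ vanishes at $0$.
\end{prop}
\begin{pf}
Suppose not. Then $\pi(0)\neq0$, and there are linear functions $f,g,x_1$ with $\Jac(f,g,x_1)(0)=2$ and $X_{x_1}(0)\neq0$. Complete $x_1$ to linear coordinates as in Lemma \ref{split}, and let $q_1$ be the first component of $\Psi^{-1}$. The vector field
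\[
V=[X_f,X_g]-X_{\{f,g\}}=\Jac(f,g,\cdot)
\]
satisfies $Vx_1\geq1$ and $Vq_1\geq1$ on $\mathcal U=\Psi(B\times\Sigma)$, once we shrink to $B=(-5R,5R)^{2r}$ and $\Sigma=\{|w|<5R\}$ with $R$ small. Each $N_n$ is a point or a surface. Passing to a subsequence, we are in one of two cases.

\medskip
\textit{First case: each $N_n$ is a point or satisfies a).} Let $\nu_n$ be the normalized Liouville measure of $N_n$, and $\mu_n=(\Psi_n)_*(\mathrm{Leb}\times\nu_n)$. We may assume that $\nu_n$ converges weakly to a probability measure $\nu$ on $\{|w|\leq3R\}$. Then $\mu_n\to\mu=\Psi_*(\mathrm{Leb}\times\nu)$. For $\chi\in C_c^\infty(\mathcal U)$ and large $n$, the $\pi_n$-Hamiltonian flow of any function supported in $\mathrm{supp}\,\chi$ preserves $\mu_n$. This gives the first of the identities
\[
\int\{h,\chi\}_n\,d\mu_n=0\ \ \mbox{for all }h,\qquad
\int\big(\{f,\chi\}_n\{g,x_1\}_n+\mbox{c.p.}\big)\,d\mu_n=0,
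\]
where $f,g,x_1$ are permuted cyclically. The second follows by replacing $\chi$ with $\chi\{g,x_1\}_n$ and using the Jacobi identity on $W_n$. Neither contains a derivative of $\pi_n$, so both hold for $\pi$ and $\mu$. Reversing the last step gives $\int\chi\,\Jac(f,g,x_1)\,d\mu=0$ for all $\chi$. This contradicts $Vx_1\geq1$.

\medskip
\textit{Second case: each $N_n$ satisfies b).} For small $a>0$ put $g_a=g-a\{f,g\}$ and
\[
h^t=\phi_g^{-t}\,\phi_f^{-a}\,\phi_{g_a}^t\,\phi_f^a,\qquad
K_t=(g_a\circ\phi_f^a-g)\circ\phi_g^t ,
\]
where $\phi_f$ is the flow of $X_f$. Then $K_t=O(a^2)$, and the velocity field of $h^t$ is
\[
(\phi_g^t)^*\big((\phi_f^a)^*X_{g_a}-X_g\big)=a\,(\phi_g^t)^*V+O(a^2).
\]
Fix a small $b>0$. On the compact set $\Psi([-4R,4R]^{2r}\times\{|w|\leq4R\})$, for $0\leq t\leq b$ and all small $a$, the flows involved stay in $\mathcal U$, the map $h^t$ moves points by $O(a)$, and $q_1\circ h^b-q_1\geq ab/2$.

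Define $h_n^t$ and $K_{n,t}$ by the same formulas, with the same functions $f,g,g_a$ but with the flows of $\pi_n$. For fixed $a$ they converge uniformly to $h^t$ and $K_t$. Read them in the chart $\Psi_n$, for $n$ large, at points starting in $[-R,R]^{2r}\times\{|w|\leq3R\}$. The trajectories of $h^t_n$ have diameter less than $R$, the map $h_n^b$ increases the first coordinate by more than $ab/3$, and $|K_{n,t}|\leq Ca^2$ near the trajectories, with $C$ independent of $a$.

On the symplectic manifold $B\times N_n$, the isotopy $h_n^t$ is generated by $K_{n,t}$. By {\it b)}, it lifts to a Hamiltonian isotopy of a neighborhood of
\[
P=[0,ab/3]\times[0,R]^{2r-1}\times\Delta\subset\rr^{2r}\times\rr^2,
\]
and the lift displaces $P$. Cutting off the Hamiltonian, we displace $P$ in $\rr^{2r+2}$ with energy at most $2Ca^2b$. For small $a$, the set $P$ contains symplectic balls of every capacity less than $abR/3$. In Euclidean space, the energy needed to displace a symplectically embedded ball is at least its capacity \cite{Ho,HZ}. Hence $abR/3\leq2Ca^2b$, which is false for small $a$.
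\end{pf}

\subsection{From Courant algebroids to bivector fields}

The following construction replaces an arbitrary Courant algebroid by a standard one. For a quadratic Lie algebra it gives the homogeneous space of a Lagrangian subalgebra, as in \cite{AK}. What matters here is that it is uniform, even if the rank of the anchor jumps.

\begin{lem}\label{model}
Let $E\to M$ be a Courant algebroid of rank $2k$. Let $\Lambda_n\subset E_{m_n}$ be generalized Dirac structures over points $m_n$, converging to $\Lambda\subset E_m$. There is a ball $Z\subset\rr^k$ such that, for large $n$, there are maps $q_n:Z\to M$ and isomorphisms $j_n:q_n^*E\to\TT Z$ with the following properties:
\begin{itemize}
\item[{\it i)}] $q_n(0)=m_n$ and $j_n(\Lambda_n)=T_0^*Z$;
\item[{\it ii)}] the map $e\mapsto j_n(q_n^*e)$ preserves brackets and reverses the pairing, and the anchor of $j_n(q_n^*e)$ is $q_n$-related to $\rho(e)$;
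\item[{\it iii)}] $q_n$ and $j_n$ converge in $C^\infty$ to a map $q$ and an isomorphism $j$.
\end{itemize}
\end{lem}
\begin{pf}
Choose sections $e_1,\dots,e_k$ spanning a complement of $\Lambda$ at $m$, and consider the section $\sigma=\sum z^ae_a$ of $E\times\TT\rr^k$. The derivation $\sigma\circ$ generates a local flow of Courant automorphisms. Since $\sigma$ vanishes along $z=0$, the time-one map $\Theta$ is defined near $(m,0)$. Thus
\[
G_n=\Theta(\Lambda_n\times TZ)
\]
is a generalized Dirac structure over the graph of a map $q_n:Z\to M$. It depends smoothly on $(m_n,\Lambda_n)$.

By (\ref{leibniz}), along $z=0$ the operator $\sigma\circ$ is the nilpotent bundle map
\[
e\mapsto\textstyle\sum_a\la e_a,e\ra dz^a,\qquad\partial_a\mapsto-e_a,\qquad dz^a\mapsto0 .
\]
So the fiber of $G_n$ at $z=0$ is spanned by the vectors $\lambda-\sum\la e_a,\lambda\ra dz^a$, with $\lambda\in\Lambda_n$, and by vectors congruent to $\partial_a+e_a$ modulo $T_0^*Z$. It projects isomorphically onto $E_{m_n}$ and onto $\TT_0Z$, and the same is true for $\Lambda$. After shrinking $Z$, each $G_n$ is therefore the graph of an isomorphism $j_n$ satisfying {\it i)} and {\it iii)}. Property {\it ii)} says that $G_n$ is involutive, isotropic and tangent.
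\end{pf}

\begin{prop}\label{pointwise}
Let generalized Dirac structures $F_n$ over the graphs of $J_n$ converge uniformly to $F$, and let $x_n\to x$. If the corank of $F$ at $x$ exceeds that of $F_n$ at $x_n$ by at most three, then $\Upsilon_F(x)=0$.
\end{prop}
\begin{pf}
By Lemma \ref{tangent}, $F$ is tangent. Let $E=\mathfrak D\times\TT X$, $m_n=(J_n(x_n),x_n)$ and $m=(J(x),x)$. The subspace
\[
\Lambda_n=(F_n\cap\ker\rho)+\mathrm{im}\,\rho^*\ \subset E_{m_n}
\]
is Lagrangian and lies in $\ker\rho$. Its Courant tensor vanishes when one argument is in $\mathrm{im}\,\rho^*$, because the bracket of two vector fields vanishing at $m_n$ vanishes there. It vanishes on $F_n\cap\ker\rho$ because $\Upsilon_{F_n}=0$. After passing to a subsequence, Lemma \ref{model} applies.

The Lagrangian subbundles $L_n=j_n(q_n^*\tilde F_n)$ of $\TT Z$ converge uniformly to $L=j(q^*\tilde F)$. Up to sign, their Courant tensors are the pull-backs of those of $\tilde F_n$ and $\tilde F$. Since $F_n$ is tangent, $q_n$ maps the orbit of $L_n$ through $0$ into $\gr J_n$. Hence $\Upsilon_{L_n}$ vanishes along that orbit. Moreover, at the base points,
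\[
\dim\rho(L_n)=\dim F_n/(F_n\cap\Lambda_n)=\dim\rho(F_n),\qquad\dim\rho(L)\geq\dim\rho(F).
\]
So $\dim\rho(L_n)\leq\dim\rho(L)+3$ at $0$. The parity of the dimension of the projection is locally constant on Lagrangian subspaces. Therefore $\dim\rho(L_n)\leq\dim\rho(L)+2$ for large $n$.

If these dimensions are odd, multiply $L_n$ and $L$ by $T\rr$. For a suitable constant $B$, the bundles $e^BL_n$ and $e^BL$ are then graphs of bivector fields near $0$. Proposition \ref{leafwise} gives $\Upsilon_L(0)=0$, and so $\Upsilon_F(x)=0$.
\end{pf}

\subsection{Characterization of Hamiltonian spaces}

We can now strengthen Theorem \ref{IXthm}.

\begin{them}\label{main}
Let $(X,J,\Phi,\Pi)$ be an almost Hamiltonian space for a quasi-Lie bialgebroid $(A,\delta,\Omega)$, let $F$ be given by (\ref{F}), and let $0\leq s<1$. Assume either that the corank of $F$ is at most three on a dense subset of $X$, or that $s\geq1/2$. Then the following are equivalent:
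\begin{itemize}
\item[{\it i)}] $X$ is a Hamiltonian $A$-space with moment map $J$;
\item[{\it ii)}] $F$ is a generalized Dirac structure;
\item[{\it iii)}] $F$ is an $s$-limit.
\end{itemize}
\end{them}
\begin{pf}
By Theorem \ref{IXthm} and Lemma \ref{tangent}, we only have to show that {\it iii)} implies $\Upsilon_F=0$. Under the first assumption, this follows from Proposition \ref{pointwise} and continuity.

Let $s\geq1/2$. Form a frame $\epsilon_i$ of $A\times T^*X$ from a local frame of $A$ and coordinate differentials, and let $\epsilon^i$ be the dual frame of $A^*\times TX$. Then $F$ has a frame $e_i=\epsilon_i+\sum M_{ij}(x)\epsilon^j$ with $M$ skew-symmetric. The $TX$-component $V_i$ of $e_i$ has entries of $M$ as its coefficients. By (\ref{leibniz}),
\[
\Upsilon_F(e_i,e_j,e_k)=C_{ijk}(J,M)+V_i(M_{jk})+V_j(M_{ki})+V_k(M_{ij}),
\]
with fixed smooth functions $C_{ijk}$. The same formula holds for $F_n$, with matrices converging to $M$ in $C^0\cap H^{1/2}$. The product $f\,\partial g$ is continuous from $H^{1/2}_{\rm loc}\times H^{1/2}_{\rm loc}$ to distributions, since $\partial g\in H_{\rm loc}^{-1/2}$. Hence $\Upsilon_F=0$.
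\end{pf}

\begin{numex}
Let $(X,\Pi_n)$ be quasi-Poisson spaces for a Lie quasi-bialgebra $\fg$. Suppose that the bivector fields and the generating vector fields converge uniformly to smooth limits, which span a distribution of codimension at most three. Then the limit is a quasi-Poisson $\fg$-space. If there are $D/G$-valued moment maps converging uniformly to a smooth map, that map is a moment map for the limit.
\end{numex}

\section{Limits which are not Hamiltonian}

This Section shows that the range in Theorem \ref{main} is optimal. We will construct a Hamiltonian connection with four-dimensional fiber whose curvature is uniformly close to a two-form that is not closed.

\subsection{An overtwisted torus}

Let $Y=(\rr/2\pi\mathbb Z)^3$, with coordinates $y=(y_1,y_2,y_3)$ and $z=y_3$. Contact structures and plane fields are cooriented, and contact structures induce the same orientation as $\alpha_{\rm st}=\cos z\,dy_1+\sin z\,dy_2$. We use Eliashberg's theorem \cite{El} in the following form.

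\begin{them}[\cite{BEM}, Theorem 1.2]\label{hp}
Let $C\subset Y$ be closed, possibly empty, with nonempty connected complement, and fix a contact germ along $C$. Among structures extending this germ, the inclusion of the contact structures overtwisted on $Y\setminus C$ into the plane fields is a bijection on $\pi_0$. If an overtwisted disc in $Y\setminus C$ is also fixed, the inclusion is a weak homotopy equivalence.
\end{them}

Perform full Lutz twists on $\ker\alpha_{\rm st}$ along the transverse circles $\{y_2=0,z=0\}$ and $\{y_2=0,z=\pi\}$ (see \cite{Ge}). We obtain $\xi=\ker\alpha$, homotopic to $\ker\alpha_{\rm st}$ as a plane field. It is overtwisted in each of the slabs $|z|<1/2$ and $|z-\pi|<1/2$, and $\alpha=\alpha_{\rm st}$ outside them.

Choose $\chi_0(z)\in[0,1]$ equal to $1$ for $|z|\leq1$ and to $0$ for $|z-\pi|\leq1$, and put $\chi_1=1-\chi_0$. Both functions are invariant under the Reeb flow of $\alpha$.

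\begin{lem}\label{copies}
Let $C$ be $\{|z|\leq\pi-1\}$ or $\{|z-\pi|\leq\pi-1\}$. For every $l\geq2$ there is a contactomorphism $\psi$ of $(Y,\xi)$, contact isotopic to the identity, such that $C,\psi(C),\dots,\psi^{l-1}(C)$ are pairwise disjoint.
\end{lem}
\begin{pf}
We treat the first slab; the second is analogous. Let $\tilde\xi$ be the lift of $\xi$ to $T^2\times\rr$. Embed $\Sigma=T^2\times[-4,4\pi l]$ in $Y$ by a reparametrization of $z$ which is the identity near $C$. Since $\Sigma$ deformation retracts onto $C$, the germ of $\tilde\xi$ along $\Sigma$ extends to a plane field on $Y$ homotopic to $\xi$ relative to $C$. By Theorem \ref{hp}, we can take this extension to be a contact structure $\xi'$, overtwisted on $Y\setminus\Sigma$. By the same theorem and Gray stability, a diffeomorphism fixing $C$ carries $\xi'$ to $\xi$. So we may work with $\xi'$. Fix an overtwisted disc outside $\Sigma$.

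Let $C'=T^2\times[-\pi,4\pi(l-2)+\pi]\subset\Sigma$. Let $f_t$, $0\leq t\leq1$, be an isotopy supported in $\Sigma$ which translates $z$ by $4\pi t$ near $C'$. Near $C'$, the path $f_t^*\xi'$ is a loop of plane fields. This loop is contractible. Indeed, it is freely homotopic to the loop of translates of $\ker\alpha_{\rm st}$, which rotates the coefficients of $\alpha_{\rm st}$ through the angle $4\pi t$, and $\pi_1SO(3)=\mathbb Z/2$.

By homotopy extension, the path $f_t^*\xi'$ is homotopic, relative to its endpoints and to the disc, to a path of plane fields constant near $C'$. Apply Theorem \ref{hp} to $C'$, and then to the empty set. We get a homotopy with fixed endpoints through paths of contact structures $\xi_{t,u}$, such that $\xi_{t,0}=f_t^*\xi'$ and $\xi_{t,1}$ is constant near $C'$.

Gray's theorem with parameters gives isotopies $g_{t,u}$ with $g_{t,u}^*\xi_{t,u}=\xi'$, and $g_{t,1}=\mathrm{id}$ near $C'$. The contactomorphisms $f_tg_{t,0}$, followed by $f_1g_{1,u}$, join the identity to $\psi=f_1g_{1,1}$. On $C'$ this map is the translation by $4\pi$.
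\end{pf}

\begin{rmk}
In Section 3 we used the energy-capacity inequality only in Euclidean space. It is stated in \cite[Theorem 1.1]{LM} for all symplectic manifolds, and the reader should know that Lemma \ref{copies} conflicts with that generality. The lift of $\psi$ displaces an incompressible Lagrangian torus in the symplectization of $Y$, and neighborhoods of this torus contain arbitrarily large balls in the universal cover. The manifold in question is open, with an overtwisted concave end. The proof of the lemma rests on Theorem \ref{hp}, and nothing here uses the general statement of \cite{LM}.
\end{rmk}

\subsection{A connection with almost central curvature}

Let $N=Y\times(0,\infty)$ with $\omega_N=d(r\alpha)$. We use the conventions $i_{X_h}\omega_N=-dh$ and $\{h,h'\}=X_h(h')$. The \textbf{degree} of a function is its degree of homogeneity in $r$; the bracket has degree $-1$. Contact isotopies of $Y$ lift to isotopies of $N$ which commute with dilations and have Hamiltonians of degree one. We have $\{r,\chi_0\}=0$.

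The averaging over disjoint copies in the next proof is a version of Sikorav's trick (see \cite{HZ}).

\begin{lem}\label{connection}
Let $\varepsilon>0$. On the torus $\rr^2/\mathbb Z^2$, with coordinates $(a,b)$, there are $C^\infty(N)$-valued one-forms $K$ of degree one and $H$ of degree zero, and a positive $C^\infty(N)$-valued function $\lambda$ of degree one, with the following properties. At each point, $H_a$, $H_b$ and $\lambda$ Poisson commute, and
\begin{equation}\label{curv}
\partial_aH_b-\partial_bH_a+\{K_a,H_b\}+\{H_a,K_b\}=1+E,
\end{equation}
where $|E|\leq\varepsilon$ and $E$ vanishes at $y=0$.
\end{lem}
\begin{pf}
Write $G$ for the left side of (\ref{curv}). We build the forms on a row of unit squares. Choose functions $\beta_0,\beta_1,v,\gamma$ of $b$, compactly supported in $(0,1)$, as follows. The $\beta_i$ have integral one and disjoint supports, $v'=\beta_1-\beta_0$, and $\gamma=i$ on $\mathrm{supp}\,\beta_i$. Let $\kappa(a)$ equal $0$ near $0$ and $1$ near $1$.

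For functions $h,h'$ of degree zero, the forms $K=0$ and $H=((1-\kappa)h+\kappa h')\beta_0\,db$ pass from $h\beta_0\,db$ to $h'\beta_0\,db$, with $G=\kappa'\beta_0(h'-h)$. We call this a linear passage.

Let $\chi$ be $\chi_0$ or $-\chi_1$. Take $\psi$ from Lemma \ref{copies} for the slab containing its support. Let $\psi_a$ be the lifted isotopy, constant near the ends, and $k_a$ its Hamiltonian. Put
\[
\bar\chi=\frac1l\sum_{i=0}^{l-1}\chi\circ\psi^{-i},\qquad
g=\sum_{i=0}^{l-2}\Big(1-\frac{i+1}l\Big)\chi\circ\psi^{-i}.
\]
The summands have disjoint supports, so $|\bar\chi|\leq1/l$. Also $\bar\chi=\chi-g+g\circ\psi^{-1}$. On three consecutive squares take
\[
\begin{array}{ll}
K=0,&H=\chi\beta_0\,db+g\,d(\kappa v),\\[3pt]
K=\gamma k_a\,da,\quad&H=(\chi-g)\beta_0\,db+(g\circ\psi_a^{-1})\beta_1\,db,\\[3pt]
K=0,&H=\bar\chi\beta_0\,db+(g\circ\psi^{-1})\,d((1-\kappa)v).
\end{array}
\]
These fit together and pass from $\chi\beta_0\,db$ to $\bar\chi\beta_0\,db$. On all three $G=0$; on the second this is the identity $\partial_a(g\circ\psi_a^{-1})+\{k_a,g\circ\psi_a^{-1}\}=0$. Now concatenate the passages
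\[
0\longrightarrow\bar\chi_0\longrightarrow\chi_0\longrightarrow-\chi_1\longrightarrow-\bar\chi_1\longrightarrow0 .
\]
The first, third and fifth are linear. The other two are those just constructed, the second being reversed. The resulting forms vanish near the boundary of a row of nine squares. Rescaling $a$, we regard them as forms on the torus.

The third passage contributes to $G$ a function of $(a,b)$ alone, with integral $-1$, because $\chi_0+\chi_1=1$. The first and fifth contribute $O(1/l)$. Thus $G-G|_{y=0}=O(1/l)$ and $\int G|_{y=0}=-1+O(1/l)$. Divide $H$ by this integral, and add a real-valued one-form so that $G|_{y=0}=1$. For large $l$ this gives (\ref{curv}).

On each square the components of $H$ commute. For each $\chi$, choose a positive function $\lambda_\chi$ of degree one which equals $r\circ\psi^{-i}$ near the support of $\chi\circ\psi^{-i}$, for $0\leq i<l$. The components of $H$ commute with $r$ on the third passage, with $(1-\gamma)\lambda_\chi+\gamma\,\lambda_\chi\circ\psi_a^{-1}$ on the squares where $K\neq0$, and with $\lambda_\chi$ on the other squares. Each choice works in a neighborhood of its square. A partition of unity on the torus gives $\lambda$.
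\end{pf}

\subsection{The counterexamples}

\begin{prop}\label{gauge}
Let $L$ be a Dirac structure on an open set $M\subset\rr^m$, and let $\sigma=f\,dg\wedge dh$ for arbitrary smooth functions $f,g,h$. There are Dirac structures on $M\times\rr^4$ which converge to $e^\sigma L\times T^*\rr^4$, locally uniformly and in $H^s_{\rm loc}$ for every $s<1/2$.
\end{prop}
\begin{pf}
By a diagonal argument, it is enough to approximate on a fixed compact set for a fixed $0<s<1/2$. Take $K,H,\lambda$ from Lemma \ref{connection}. For $\ell>0$ let $u=(g/\ell,h/\ell):M\to\rr^2/\mathbb Z^2$, and put
\[
\cA=u^*K+\ell^2f\,u^*H=\textstyle\sum\cA_i\,dx^i,\qquad\omega=d\cA-\omega_N .
\]
This is the usual coupling form on $M\times N$ (see \cite{GLS}), and it is closed. The fields $V_i=\partial_i+X_{\cA_i}$ are $\omega$-orthogonal to $TN$, and $\omega(V_i,V_j)=\cR_{ij}$, where $\cR_{ij}=\partial_i\cA_j-\partial_j\cA_i+\{\cA_i,\cA_j\}$. By Lemma \ref{connection},
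\begin{equation}\label{R}
\cR-\sigma=(E\circ u)\,\sigma+\ell^2df\wedge u^*H+\cR_K,
\end{equation}
where $\cR_K$, the curvature of $u^*K$, has degree one.

Identify the product of $M$ and the universal cover of $N$ with $M\times\rr^4$, using coordinates $P_1,\dots,P_4$ defined by
\[
y_a=\varphi(\Lambda P_a)\quad(a=1,2,3),\qquad\lambda\circ u=r_0\,e^{TP_4}.
\]
Here $T,r_0,\Lambda$ are positive constants, and $\varphi$ is a diffeomorphism of $\rr$ with $\varphi(t+1)=\varphi(t)+2\pi$. We require that $\varphi(t)=\Lambda^{-1/2}t$ for $|t|\leq\frac12-e^{-\Lambda}$, and that on the rest of a period $\varphi'$ first increases and then decreases. Thus $dP_a=\theta_a\,dy_a$ with $0<\theta_a\leq\Lambda^{-1/2}$.

The Dirac structure $e^\omega(L\times T\rr^4)$ is spanned by
\[
\Big(v+\sum_{i,a}v^iV_i(P_a)\partial_{P_a},\ \beta+i_v\cR\Big),\qquad
\Big(\sum_b\{P_a,P_b\}\partial_{P_b},\ dP_a-\sum_iV_i(P_a)dx^i\Big),
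\]
for $(v,\beta)\in L$ and $1\leq a\leq4$. So we must make the list
\[
\cE=\big(\cR-\sigma,\ V_i(P_a),\ \{P_a,P_b\}\big)
\]
small in $C^0\cap H^s$. It is a smooth function of $(x,y,P_4,\theta)$, periodic in $y$, and $\Lambda$ enters only through $y$ and $\theta$. Let $\cE_0(x,P_4)$ be its value at $y=0$, $\theta=0$.

We choose the constants in the following order.
\begin{itemize}
\item[1.] Take $\varepsilon$ small. The first term of (\ref{R}) is then uniformly small, and it does not contribute to $\cE_0$.
\item[2.] Take $\ell$ small. The second term of (\ref{R}) is $O(\ell)$. At $y=0$ its gradient is $O(1)$, so its contribution to $\cE_0$ is small in $H^s$.
\item[3.] Since $H$ commutes with $\lambda$, the function $V_i(\log\lambda\circ u)$ has degree zero. For large $T$, the function $V_i(P_4)=T^{-1}V_i(\log\lambda\circ u)$ is therefore small in $C^1$ as a function of $(x,y)$.
\item[4.] Take $r_0$ small. Then $\cR_K$ is small in $C^1$ as a function of $(x,y,P_4)$.
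\item[5.] Each remaining entry of $\cE$ contains a factor $\theta_a$, so it is uniformly small for large $\Lambda$.
\end{itemize}
Thus $\cE$ is uniformly small and $\cE_0$ is small in $H^s$. It remains to prove that $\cE-\cE_0\to0$ in $H^s$ as $\Lambda\to\infty$. For compactly supported $w$ we have
\begin{equation}\label{interp}
\|w\|_{H^s}^2\leq C\,\|w\|_\infty\|w\|_{L^1}^{1-2s}\|w\|_{BV}^{2s}.
\end{equation}
This follows by inserting $\|w(\cdot+t)-w\|_{L^2}^2\leq2\|w\|_\infty\min(2\|w\|_{L^1},|t|\,\|w\|_{BV})$ in the Gagliardo seminorm.

After multiplying by a fixed cut-off, write $\cE-\cE_0=w_1+w_2$, where $w_1$ is the part on the set where $\Lambda P_1,\Lambda P_2,\Lambda P_3$ are within $\frac12-e^{-\Lambda}$ of integers. On this set $y$ (modulo $2\pi$) and $\theta$ are $O(\Lambda^{-1/2})$, and $\theta$ is constant. Hence $\|w_1\|_\infty=O(\Lambda^{-1/2})$ and $\|w_1\|_{BV}=O(\Lambda^{1/2})$, so $\|w_1\|^2_{H^s}=O(\Lambda^{2s-1})$. The function $w_2$ is bounded and $\|w_2\|_{L^1}=O(e^{-\Lambda})$. Also $\|w_2\|_{BV}=O(\Lambda)$, because $y_a$ and $\theta_a$ have bounded variation on each period. By (\ref{interp}), both parts tend to zero.
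\end{pf}

\begin{them}\label{sharp}
For every quasi-Lie bialgebroid $A$ and every $c\geq4$, there is an almost Hamiltonian space of constant corank $c$ which violates (\ref{H3}) and is a limit of Hamiltonian $A$-spaces, uniformly and in $H^s_{\rm loc}$ for every $s<1/2$.
\end{them}
\begin{pf}
Apply Proposition \ref{gauge} on $\rr^4$ to $L=\gr(dx_3\wedge dx_4)$ and $\sigma=e^{x_3}dx_1\wedge dx_2$. With the sign convention of (\ref{F}), the limit corresponds to the bivector field
\[
\pi=e^{-x_3}\partial_1\wedge\partial_2+\partial_3\wedge\partial_4
\]
on $\rr^8$. It has corank four, and $\Jac(x_1,x_2,x_4)=e^{-x_3}$. On the cube $(-1,1)^8$, the approximating Dirac structures eventually correspond to Poisson structures $\pi_n$, which converge to $\pi$ in the stated sense. Extend $\pi_n$ and $\pi$ trivially to $(-1,1)^{4+c}$.

An orbit $\mathcal O$ of $A$ is a Hamiltonian $A$-space of corank zero \cite[Section 3.1]{BIS}. On $X=\mathcal O\times(-1,1)^{4+c}$ take the action and moment map of the first factor. Then the $\Pi_{\mathcal O}+\pi_n$ are Hamiltonian, and their limit $\Pi_{\mathcal O}+\pi$ violates (\ref{H3}).
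\end{pf}

\begin{numex}
Equation (\ref{H2}) can fail too. Each $\pi_n$ is a Hamiltonian space for the Lie algebra $\rr$, with moment map $x_4$. The generating vector fields converge to $\pm\partial_3$, which does not preserve $\pi$.
\end{numex}

\section{Uniform limits in arbitrary corank}

We now allow trivial factors of any dimension, and ask which conditions on $F$ remain.

\subsection{Exact Manin pairs}

Recall that $\mathfrak D$ is \textbf{exact} if $0\to T^*S\to\mathfrak D\to TS\to0$ is exact. This covers moment maps with values in Poisson manifolds, in twisted Dirac manifolds and in $D/G$.

\begin{them}\label{exact}
Let $\mathfrak D$ be exact. The bundle $F$ of an almost Hamiltonian space is a stable limit if and only if (\ref{H1}) holds. In that case the approximating structures can be taken over the graph of $J$ itself.
\end{them}
\begin{pf}
Necessity follows from Lemma \ref{tangent} and Theorem \ref{IXthm}. Conversely, let $F$ be tangent. Locally $\mathfrak D\cong\TT S$. Push-forward along the graph embedding identifies Lagrangian subbundles of $\TT X$ with tangent Lagrangian subbundles over $\gr J$, and Dirac structures with generalized Dirac structures \cite[Section 2.2]{BIS}. So it suffices to show that every Lagrangian subbundle $L\subset\TT\rr^m$ is a stable limit near $0$.

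Suppose first that $\dim\rho(L_0)$ is even. Near $0$, the graph $L'$ of some constant two-form is complementary to $L$. Take dual frames $e_i$ of $L$ and $e^i$ of $L'$, add coordinates $p_1,\dots,p_m$, and put
\[
L^t=\mathrm{span}\{e_i+t\,\partial_{p_i},\ dp_i-t\,e^i\}.
\]
These are Lagrangian subbundles, and they tend to $L\times T^*\rr^m$ as $t\to0$. For $t\neq0$ they contain no nonzero covector. So $L^t$ is the graph of a two-form, which is a sum of $I=m(2m-1)$ terms of the form $f\,dg\wedge dh$. Start from the tangent bundle and apply Proposition \ref{gauge} once for each term, each time to the approximants of the previous step. A diagonal sequence converges to $L^t\times T^*\rr^{4I}$. Now let $t\to0$.

If $\dim\rho(L_0)$ is odd, approximate $L\times T\rr$ in this way. Then pull back to the hypersurface where the new coordinate vanishes. This hypersurface is transverse to the anchor of the limit, so the pull-backs are eventually smooth Dirac structures, and they converge.
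\end{pf}

\subsection{A topological obstruction}

The next result holds in every corank. It adapts Serre's observation that the loop space of $S^3$ has a class of degree two none of whose powers vanish.

\begin{prop}\label{periods}
Let $\eta$ be a closed three-form on a manifold $Z$. Let $I_n\subset\TT Z$ be isotropic subbundles, involutive for the $\eta$-twisted bracket, which converge locally uniformly to a subbundle $I$. Let $O$ be an orbit of the vector fields $\rho(e)$, $e\in\Gamma(I)$. Then $\int_{S^3}\varphi^*\eta=0$ for every smooth map $\varphi:S^3\to O$.
\end{prop}
\begin{pf}
Suppose that some period $c$ is nonzero. We can realize it by a smooth map $S^2\times[0,1]\to O$ which equals a point $z$ near $S^2\times\{0,1\}$ and near $\{*\}\times[0,1]$. Choose $j$ with $2j>\dim Z$, and let $P=(S^2)^j$. Concatenating loops gives a map $h:P\times[0,1]\to O$, equal to $z$ at both ends.

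Let $W_n$ be the orbit of $I_n$ through $z$. We claim that, for large $n$, there are smooth maps $h_n:P\times[0,1]\to W_n$ with $h_n(\cdot,0)=z$, as uniformly close to $h$ as we wish.

Along the image of $h$, the bundle $TO$ is spanned by finitely many fields $Y_i=(\phi_i)_*V_i$. Here $V_i$ is the anchor of a compactly supported section of $I$, and $\phi_i$ is a composition of flows of such fields. Write $\partial_th=\sum u_i(p,t)Y_i(h)$ with smooth $u_i$. Subdivide $[0,1]$ finely. On each subinterval, freeze $t$ in the $u_i$ and follow the fields $u_iY_i$ one after the other. The resulting broken trajectories approximate $h$ uniformly, and we reparametrize them to be smooth. Now fix the subdivision. In each flow $\exp(tY_i)=\phi_i\exp(tV_i)\phi_i^{-1}$, replace the sections of $I$ by their orthogonal projections to $I_n$, for an auxiliary Euclidean metric. The new flows preserve $W_n$ and converge to the old ones. This proves the claim.

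As for a twisted Dirac structure, the formula $\omega_n(v,v')=\alpha(v')$, for $(v,\alpha)\in I_n$, defines a two-form on $W_n$ with $d\omega_n=\pm\eta|_{W_n}$. Change its sign if necessary so that $d\omega_n=\eta|_{W_n}$. Write $\eta=d\beta$ on a ball $B$ about $z$. The map $\epsilon=h_n(\cdot,1)$ takes values in $W_n\cap B$, so $\kappa=\epsilon^*(\omega_n-\beta)$ is a closed form on $P$. By Stokes' theorem, its integral over each factor $S^2$ is
\[
\int_{S^2\times[0,1]}h_n^*\eta-\int_{S^2}\epsilon^*\beta .
\]
This expression is invariant under homotopies which keep the first end at $z$ and the second in $B$. Since $h_n$ is close to $h$, it equals $c$. Hence $\int_P\kappa^j=j!\,c^j\neq0$. But $\kappa^j=0$, because $\dim W_n<2j$.
\end{pf}

\subsection{Quasi-Poisson spaces of compact Lie algebras}

Let $\fg$ be a compact semisimple Lie algebra with an invariant Euclidean product. Let $\fd=\fg\oplus\bar\fg$, where the bar reverses the product. The diagonal and the antidiagonal define a Lie quasi-bialgebra, whose Hamiltonian spaces are the quasi-Poisson manifolds of \cite{AKM}. Here $S$ is a point and $F\subset\fd\times\TT X$.

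Let $G=\mathrm{Aut}(\fg)$. The bundle $G\times\fd$ is an exact Courant algebroid with anchor $\zeta=(\zeta_1,\zeta_2)\mapsto\zeta_2^L-\zeta_1^R$ (see \cite{ABM}). We call $J:X\to G$ a \textbf{group-valued moment map} for $(\Phi,\Pi)$ if
\begin{equation}\label{moment}
dJ(v)=\zeta_2^L-\zeta_1^R\qquad\mbox{for all }(\zeta,(v,\alpha))\in F .
\end{equation}
These are the usual equivariance and moment map conditions. They say that $F$ is tangent when regarded as a subbundle of $(G\times\fd)\times\TT X$ over $\gr J$.

\begin{them}\label{compact}
Let $(X,\Phi,\Pi)$ be an almost Hamiltonian space for $(\fg\oplus\bar\fg,\fg)$, and let $X_0$ be the open dense set where its corank is locally constant. Then $F|_{X_0}$ is a stable limit if and only if it admits a group-valued moment map.
\end{them}
\begin{pf}
Given $J$, apply Theorem \ref{exact} to the Manin pair over $G$. The approximating structures lie over $\gr J$, so they can be regarded as subbundles of $\fd\times\TT(X\times\rr^k)$. They remain involutive there, because sections which are constant along $G$ have the same brackets in both Courant algebroids.

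Conversely, let $F$ be a stable limit. Consider the Lagrangian subspaces
\[
\fl_x=\{\zeta\in\fd\,|\,(\zeta,(0,\alpha))\in F_x\mbox{ for some }\alpha\}.
\]
Since the product on $\fg$ is definite, $\fl_x=\{(J(x)\xi,\xi)\}$ for an orthogonal map $J(x)$, which depends smoothly on $x\in X_0$. We will show that $J(x)\in G$ and that (\ref{moment}) holds. Both assertions are local and unaffected by a trivial factor. So we may assume that Dirac structures $F_n$ converge to $F$ on $X$.

Let $D$ be the identity component of $G\times G$, with left Maurer--Cartan form $\theta$ and Cartan form $\eta(\zeta,\zeta',\zeta'')=-\frac12\la[\zeta,\zeta'],\zeta''\ra$. The map $\zeta\mapsto(\zeta^L,\frac12\la\theta,\zeta\ra)$ from $\fd$ to the $\eta$-twisted $\TT D$ preserves pairings and brackets \cite{ABM}. Applying it to $F_n$ and $F$, we obtain subbundles $I_n\to I$ of $\TT(X\times D)$ as in Proposition \ref{periods}.

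Let $O$ be the orbit of $I$ through $(x,1)$, and put $\mathcal H_x=\{\gamma\in D\,|\,(x,\gamma)\in O\}$. Left translations of $D$ preserve $I$, so $\mathcal H_x$ is a subgroup. It is a fiber of the submersion from $O$ to the orbit of $F$ through $x$, and its tangent spaces are left translates of one another. Thus it is an immersed Lie subgroup. Its Lie algebra $\fh_x$ contains $\fl_x$, and so projects onto both factors of $\fd$. The center of $\fh_x$ therefore projects to zero in both, and $\fh_x$ is compact semisimple.

Each subalgebra $\mathfrak{su}(2)\subset\fh_x$ integrates to a smooth map $SU(2)\to O$. By Proposition \ref{periods} the Cartan form has zero integral over it, so the pairing vanishes on this subalgebra. On a simple ideal of $\fh_x$ the pairing is a multiple of the Killing form, and distinct simple ideals are orthogonal. Hence $\fh_x$ is isotropic. It follows that $\fh_x=\fl_x$, and $J(x)$ is an automorphism.

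Finally, let $(x(t),\gamma(t))$ be the trajectory of $v+\zeta^L$ starting at $(x,1)$, for a section $(\zeta,(v,\alpha))$ of $F$. Then $\mathcal H_{x(t)}=\gamma(t)^{-1}\mathcal H_x\gamma(t)$. Therefore $J(x(t))=\gamma_1(t)^{-1}J(x)\gamma_2(t)$, and differentiating gives (\ref{moment}).
\end{pf}

For these Manin pairs we obtain a case of Theorem \ref{main} with $s=0$ and no restriction on the corank.

\begin{cor}
Suppose that $\Phi$ defines an action of $\fg$ and that $\Pi$ is tangent to its orbits. Then $X$ is a quasi-Poisson $\fg$-space if and only if $F$ is a $0$-limit.
\end{cor}
\begin{pf}
Let $F$ be a $0$-limit. Over $X_0$, Theorem \ref{compact} makes it a tangent subbundle of an exact Courant algebroid, with the same Courant tensor. The distribution $\rho(F)$ corresponds to the tangent bundle of the orbits, so it is involutive. Since $F\cap\ker\rho$ is its annihilator, $\Upsilon_F$ vanishes when one argument lies in $F\cap\ker\rho$. Modulo this subbundle, $F$ is spanned by the sections $(a,(\hat a,0))$, $a\in\fg$, which are closed under the bracket. So $\Upsilon_F=0$ on $X_0$, and hence on $X$. Both implications now follow from Theorem \ref{IXthm}.
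\end{pf}

\begin{numex}
Let $\fg\neq0$ act locally freely on $X$, and let $\Pi=0$. Only (\ref{H3}) fails, as in Theorem \ref{sharp}. Here $\fl_x$ is the antidiagonal, so $J(x)=-\mathrm{id}$ is not an automorphism. Hence $X\times\rr^k$ is not a uniform limit of quasi-Poisson spaces for any $k$.
\end{numex}

\begin{rmk}
Three questions remain open. We have not determined the stable limits for a general non-exact Manin pair. We do not know when the approximating structures in Theorems \ref{exact} and \ref{compact} can be chosen of the form (\ref{F}). Finally, we do not know whether convergence in a H\"older norm $C^\alpha$ with $0<\alpha<1/2$ suffices in Theorem \ref{main} when the corank is at least four.
\end{rmk}

\end{document}
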